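\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\usepackage[utf8]{inputenc}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vt}{\mathbin{\bar\otimes}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Pol}{Pol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
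\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Complete positivity and the standard implementation]{Complete positivity and the standard implementation of quantum group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a representation of a locally compact quantum group which implements an action and is completely positive for the standard cone is the standard implementation. This removes a hypothesis from a theorem of Krajczok. For discrete quantum groups, and for compact ones when the algebra is $\sigma$-finite, complete positivity alone produces the action. We determine exactly for which quantum groups this happens in the presence of an invariant cyclic vector in the cone. We also prove that complete positivity cannot be replaced by $n$-positivity for any $n$.
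\end{abstract}
\maketitle

\section{Introduction}
Let $\N$ be a von Neumann algebra in standard form $(\sH,J,\PP)$. Its automorphisms can be recognised on $\sH$ by means of the cone. Haagerup \cite{Haa} proved that each automorphism is implemented by exactly one unitary preserving $\PP$. In the other direction, Connes \cite{Con} showed that every unitary preserving $\PP$ comes from a Jordan automorphism. It comes from a genuine automorphism when the cones of all the algebras $M_n(\N)$ are preserved, see \cite{SW}.

For an action $\alpha$ of a locally compact quantum group $\GG$ on $\N$, the role of Haagerup's unitaries is played by the standard implementation $\U^\alpha$ of Vaes \cite{Vae}. The representation $\U=\U^\alpha$ has the following properties, the last of which is due to Daws, Skalski and Viselter \cite{DSV}:
\begin{enumerate}
\item[(1)] $\U^*(1\otimes y)\U=\alpha(y)$ for $y\in\N$,
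\item[(2)] $(\widehat J\otimes J)\U^*(\widehat J\otimes J)=\U$,
\item[(3)] $\U$ is completely positive, i.e.~$n$-positive for all $n$ (Definition \ref{def:cp}).
\end{enumerate}
Krajczok \cite[Theorem 3.4]{Kra} recently proved that no other representation satisfies all three conditions. For discrete $\GG$ this was known, and without (2) \cite[Proposition 4.11]{DSV}. Both results take the action as given, so they extend the theorem of Haagerup but not that of Connes. Our first result weakens the hypotheses.

\begin{theorem}\label{thm:A}
Let $\GG$ be a locally compact quantum group and $\N$ a von Neumann algebra.
\begin{enumerate}[(i)]
\item For every action $\alpha\colon\GG\curvearrowright\N$, the only representation satisfying $(1)$ and $(3)$ is $\U^\alpha$.
\item Let $\GG$ be discrete, or let $\LL^\infty(\GG)$ be finite with trivial scaling group. Then $\alpha\mapsto\U^\alpha$ is a bijection from the actions of $\GG$ on $\N$ onto the representations satisfying $(3)$. Moreover, (i) holds among all unitaries of $\LL^\infty(\GG)\vt\B(\sH)$, whether or not they are representations.
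\item Let $\GG$ be compact and $\N$ be $\sigma$-finite. Then $\alpha\mapsto\U^\alpha$ is again such a bijection. Moreover, (i) holds with $1$-positivity in place of $(3)$.
\end{enumerate}
\end{theorem}

Part (i) is a short deduction from Krajczok's theorem, while (ii) and (iii) need different arguments. They strengthen (i) in three ways: the action need not be given, $\U$ need not be a representation, or matrices of one size suffice. Our second result says that each of the three is impossible in general.

\begin{theorem}\label{thm:B}\noindent
\begin{enumerate}[(i)]
\item There is a completely positive representation of $\GG$ which fixes a cyclic vector of the cone and implements no action if, and only if, $\Delta(x)\le x\otimes1$ for some non-scalar self-adjoint $x\in\LL^\infty(\GG)$. Such $x$ exists for the totally positive quantum $ax+b$ group.
\item A unitary satisfying $(1)$ and $(3)$ need not be $\U^\alpha$.
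\item For every $n$ there are an action $\alpha$ and an $n$-positive representation $\U\ne\U^\alpha$ satisfying $(1)$ and $(2)$.
\end{enumerate}
\end{theorem}

The parts of Theorem \ref{thm:A} are Theorem \ref{thm:char}, Theorem \ref{thm:kms} and Corollary \ref{cor:compact}. Those of Theorem \ref{thm:B} are Theorem \ref{thm:dich} with Example \ref{ex:borel}, Example \ref{ex:axb} and Theorem \ref{thm:size}. The last one uses the Drinfeld double of a free orthogonal quantum group and takes the most work. Two questions which we do not settle are recorded in Remark \ref{rem:open}.

\section{Preliminaries and notation}
Inner products are linear on the right. We write $\PP_n\subseteq M_n(\sH)$ for the standard cone of $M_n(\N)$. The following facts are standard, see \cite{Con,Haa} and \cite[Section IX.1]{Tak}.
\begin{enumerate}
\item[(C1)] The cone $\PP$ is self-dual, spans $\sH$ and is fixed pointwise by $J$. Each functional in $\N_*^+$ is given by a unique vector of $\PP$. Two vectors of $\PP$ are orthogonal exactly when their supports in $\N$ are. For a projection $p\in\N$ and $\zeta\in\PP$, $pJpJ\zeta=0$ implies $p\zeta=0$.
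\item[(C2)] $\PP_n$ is the closed convex cone generated by the matrices $(x_iJx_jJ\zeta)_{i,j}$ with $x_i\in\N$, $\zeta\in\PP$, and a single cyclic $\zeta$ suffices (cf.~\cite[Lemma 3.2]{Kra}). The cone of $\N_1\vt\N_2$ is generated by the vectors $\sum_{i,j}\eta_{ij}\otimes\zeta_{ij}$, where $(\eta_{ij})$ and $(\zeta_{ij})$ lie in the cones $\PP_n$ of $\N_1$ and $\N_2$, $n\ge1$ \cite[Corollary 2.9]{MT}.
\item[(C3)] Let $\Omega\in\PP$ be cyclic, with modular operator $\nabla$. The map $\iota(y)=\nabla^{1/4}y\Omega$ is injective and weak$^*$-weakly continuous, with dense range. It maps $\{0\le y\le1\}$ onto $\{0\le\zeta\le\Omega\}$. A matrix $(y_{ij})$ is positive if, and only if, $(\iota(y_{ij}))\in\PP_n$, and these matrices are dense in $\PP_n$.
\end{enumerate}

For quantum groups we follow \cite{KV,Kra}. Put $\M=\LL^\infty(\GG)$ and $\sK=\LL^2(\GG)$. We have $\Delta(x)=\mathrm W^*(1\otimes x)\mathrm W$, $R(x)=\widehat Jx^*\widehat J$ and $\tau_t=\Ad(P^{it})$, and the antipode is $S=\tau_{-i/2}R$. The unitary $\mathrm W$ commutes with $P^{it}\otimes P^{it}$. Only scalars satisfy $\Delta(x)=x\otimes1$ or $\Delta(x)=1\otimes x$.

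A representation is a unitary $\U\in\M\vt\B(\sH)$ with $(\Delta\otimes\id)\U=\U_{13}\U_{23}$. It \emph{fixes} $\Omega$ if $\U(\xi\otimes\Omega)=\xi\otimes\Omega$ for all $\xi\in\sK$. An action is an injective normal unital $*$-homomorphism $\alpha\colon\N\to\M\vt\N$ with $(\Delta\otimes\id)\alpha=(\id\otimes\alpha)\alpha$. We use three facts about actions.
\begin{enumerate}
\item[(A1)] The span of $(\M\otimes1)\alpha(\N)$ is weak$^*$-dense in $\M\vt\N$ \cite{KS}.
\item[(A2)] $\alpha(\N)=\{z\in\M\vt\N\mid(\id\otimes\alpha)z=(\Delta\otimes\id)z\}$ \cite[Theorem 2.7]{Vae}.
\item[(A3)] If $\Omega\in\PP$ is cyclic and $\omega_\Omega$ is $\alpha$-invariant, then $\U^{\alpha*}(\xi\otimes y\Omega)=\alpha(y)(\xi\otimes\Omega)$, and $\U^\alpha$ commutes with $P^{it}\otimes\nabla^{it}$ (see \cite[Example 3.6, Lemma 4.8]{Kra}). Hence a representation which implements $\alpha$ and fixes a cyclic vector of $\PP$ is equal to $\U^\alpha$.
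\end{enumerate}

Let $\DD=\Dom(P^{1/4})\cap\Dom(P^{-1/4})$. For $\U\in\M\vt\B(\sH)$, $\xi,\eta\in\DD$ and $\zeta,\zeta'\in\sH$ write
\[
\U[\xi,\eta]=(\omega_{P^{-1/4}\xi,P^{1/4}\eta}\otimes\id)(\U^*),\qquad a(\zeta',\zeta)=(\id\otimes\omega_{\zeta',\zeta})(\U^*).
\]
If $\U$ is a representation, then $S((\id\otimes\omega)\U)=(\id\otimes\omega)(\U^*)$. So in this case $a(\zeta',\zeta)\in\Dom(\tau_{i/2})$ and
\begin{equation}\label{eq:coef}
\tau_{i/2}(a(\zeta',\zeta))=R(a(\zeta,\zeta'))^*,\qquad
\la\zeta'|\U[\xi,\eta]\zeta\ra=\la\xi|\tau_{i/4}(a(\zeta',\zeta))\eta\ra .
\end{equation}

\begin{definition}\label{def:cp}
A unitary $\U\in\M\vt\B(\sH)$ is \emph{$n$-positive} if $(\U[\xi_i,\xi_j]\zeta_{ij})_{i,j}\in\PP_n$ for all $\xi_1,\dots,\xi_n\in\DD$ and $(\zeta_{ij})\in\PP_n$. It is \emph{completely positive} if it is $n$-positive for all $n$.
\end{definition}

Complete positivity is the cone condition of \cite{DSV}, in the form used in \cite{Kra}.

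\begin{theorem}[{\cite[Proposition 4.10]{DSV}, \cite[Theorem 3.4]{Kra}}]\label{thm:K}
A representation $\U$ on $\sH$ is the standard implementation of $\alpha$ if, and only if, it satisfies $(1)$, $(2)$ and $(3)$.
\end{theorem}

\section{Characterisation without the modular conjugation}
In this section $\GG$ is an arbitrary locally compact quantum group.

\begin{theorem}\label{thm:char}
A representation $\U$ on $\sH$ is the standard implementation of $\alpha\colon\GG\curvearrowright\N$ if, and only if, it implements $\alpha$ and is completely positive.
\end{theorem}

The point is that, for representations, (2) is a reality condition.

\begin{lemma}\label{lem:real}
Let $\U$ be a representation on a Hilbert space with an anti-unitary involution $J$. Then $(2)$ holds if, and only if, $J\U[\xi,\eta]J=\U[\eta,\xi]$ for all $\xi,\eta\in\DD$. In particular, every $1$-positive representation on $\sH$ satisfies $(2)$.
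\end{lemma}

\begin{proof}
By polarisation, the second condition says that each $\U[\xi,\xi]$ commutes with $J$. By \eqref{eq:coef}, this means that $b=\tau_{i/4}(a(\zeta',\zeta))$ is self-adjoint for all $J$-fixed $\zeta,\zeta'$. Both $b$ and $b^*$ lie in the domain of the injective map $\tau_{i/4}$, and
\[
\tau_{i/4}(b)=R(a(\zeta,\zeta'))^*,\qquad\tau_{i/4}(b^*)=\tau_{-i/4}(b)^*=a(\zeta',\zeta)^*.
\]
Thus $b=b^*$ exactly when $R(a(\zeta,\zeta'))=a(\zeta',\zeta)$. This is the slice by $\id\otimes\omega_{\zeta',\zeta}$ of the equality $(R\otimes j)(\U^*)=\U^*$, where $j=J(\cdot)^*J$, and that equality is (2). Since $J$-fixed vectors span the space, the equivalence follows. Finally, an operator preserving $\PP$ commutes with $J$ by (C1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
Combine Lemma \ref{lem:real} with Theorem \ref{thm:K}.
\end{proof}

\begin{example}\label{ex:axb}
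The assumption that $\U$ is a representation cannot be omitted. The quantum $ax+b$ group \cite{WZ,VD} has an injective self-adjoint generator $b$ with $\tau_t(b)=e^{\lambda t}b$, for a real $\lambda\ne0$. Put $v=|b|^{2\pi/\lambda}$, $\N=\CC$ and $\U=e^{-iv}$. The function $\tau_t(\U^*)=\exp(ie^{2\pi t}v)$ extends to a bounded analytic function on the strip $0\le\operatorname{Im}t\le1/2$, and $\tau_{i/4}(\U^*)=e^{-v}$. Hence $\U[\xi,\eta]=\la\xi|e^{-v}\eta\ra$, and $\U$ is completely positive by the Schur product theorem. It implements the trivial action, whose standard implementation is $1\ne\U$.
\end{example}

\section{Recovering the action from the positive cone}
Call a normal state $\mu$ on $\M$ a \emph{KMS state} if its support $z$ is central and $\tau$-invariant, and the modular group of $\mu$ on $\M z$ is the restriction of $\tau$. We say that $\GG$ has \emph{enough KMS states} if the supremum of their supports is $1$.

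\begin{theorem}\label{thm:kms}
Assume that $\GG$ has enough KMS states, and let $\U\in\M\vt\B(\sH)$ be a completely positive unitary. Then $\alpha_\U(y)=\U^*(1\otimes y)\U$ belongs to $\M\vt\N$ for all $y\in\N$. Moreover, the following are equivalent:
\begin{enumerate}[(a)]
\item $\U$ is a representation,
\item $\alpha_\U$ is an action,
\item $\U$ is the standard implementation of an action.
\end{enumerate}
\end{theorem}

\begin{example}
A discrete quantum group has enough KMS states: on each matrix block $\tau_t=\Ad(Q^{it})$ for a density matrix $Q$, and we take $\mu=\Tr(Q\,\cdot)$. If $\tau$ is trivial and $\M$ is finite, we take the normal tracial states. This covers classical groups, compact quantum groups of Kac type and their Drinfeld doubles.
\end{example}

The idea is to turn $\U$ into an isometry between two standard forms. That positive $\LL^2$-isometries preserve disjointness is a familiar principle, see e.g.~\cite{LZ}. We need the following version of it.

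\begin{lemma}\label{lem:iso}
Let $\Gamma$ be an isometry from $\sH$ to the standard space of a von Neumann algebra $\Q$. Assume that its entrywise action maps the cones $\PP_1,\PP_2$ of $\N$ into those of $\Q$. Then for each projection $e\in\N$ there is a projection $f\in\Q$ with $\Gamma e=f\Gamma$.
\end{lemma}

\begin{proof}
Let $f$ be the supremum of the supports of $\Gamma\zeta$, over $\zeta\in\PP$ with $e\zeta=\zeta$. If $\zeta'\in\PP$ and $e\zeta'=0$, then $\Gamma\zeta'$ is orthogonal to all these vectors, so $f\Gamma\zeta'=0$ by (C1).

Let $(\eta_{ij})$ be in the cone $\PP_2$ of $\Q$, and let $p\in\Q$ be a projection with $p\eta_{11}=0$. The last part of (C1), applied to $e_{11}\otimes p$, gives $p\eta_{12}=0$. We use this for $\eta_{ij}=\Gamma y_iJy_jJ\zeta$, where $\zeta\in\PP$ and $y_2=1$. With $y_1=e$ and $p=1-f$ we get $(1-f)\Gamma e\zeta=0$. With $y_1=1-e$ and $p=f$ we get $f\Gamma(1-e)\zeta=0$. Therefore $\Gamma e\zeta=f\Gamma\zeta$, and $\PP$ spans $\sH$.
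\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kms}]
Fix a KMS state $\mu$, with support $z$, and let $\Xi$ be its vector in the cone of $\sK$. Let $J_\mu,\nabla_\mu$ be its modular data on $z\sK$. The algebra $\Q=\M z\vt\N$ is standard on $z\sK\otimes\sH$. Consider the isometry
\[
\Gamma\colon\sH\to z\sK\otimes\sH,\qquad\Gamma\zeta=\U^*(\Xi\otimes\zeta).
\]

(Step 1) We show that $\Gamma$ maps $\PP$ into the cone of $\Q$. Take $\zeta\in\PP$, $(\zeta'_{ij})\in\PP_n$ and $x_1,\dots,x_n\in\M z$, and put $a_{ij}=a(\zeta'_{ij},\zeta)$. By (C2) and self-duality, it suffices to show that
\begin{equation}\label{eq:pair}
\sum_{i,j}\la x_iJ_\mu x_jJ_\mu\Xi\otimes\zeta'_{ij}|\Gamma\zeta\ra=\sum_{i,j}\la x_i\Xi|a_{ij}\nabla_\mu^{1/2}x_j\Xi\ra
\end{equation}
is non-negative. The matrix with all entries equal to $\zeta$ is in $\PP_n$, so $\sum_{i,j}\la P^{-1/4}\xi_i|a_{ij}P^{1/4}\xi_j\ra\ge0$ for all $\xi_i\in\DD$. Replace $\xi_i$ by $P^{-it}\xi_i$ and integrate. We find that the entire elements $a^r_{ij}=\sqrt{r/\pi}\int e^{-rt^2}\tau_t(a_{ij})\,dt$, $r>0$, satisfy $(\tau_{i/4}(a^r_{ij}))_{i,j}\ge0$. As $\nabla_\mu^{it}$ implements $\tau_t$ on $\M z$,
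\[
\sum_{i,j}\la x_i\Xi|a^r_{ij}\nabla_\mu^{1/2}x_j\Xi\ra=\sum_{i,j}\la\nabla_\mu^{1/4}x_i\Xi|\tau_{i/4}(a^r_{ij})\nabla_\mu^{1/4}x_j\Xi\ra\ge0 .
\]
Letting $r\to\infty$ shows that \eqref{eq:pair} is non-negative.

(Step 2) By repeating each $\xi_i$ twice in Definition \ref{def:cp}, we see that the amplification of $\U$ is completely positive for $M_2(\N)$. Step 1 applies to it as well, so $\Gamma$ satisfies the assumptions of Lemma \ref{lem:iso}. For a projection $e\in\N$ we obtain $f\in\Q$ such that $\U^*(z\otimes e)$ and $f\U^*$ agree on $\Xi\otimes\sH$. Both operators belong to $\M z\vt\B(\sH)$ and $\Xi$ separates $\M z$, so they are equal. Thus $(z\otimes1)\alpha_\U(e)=f\in\M\vt\N$. Varying $\mu$ and $e$ proves the first assertion.

(Step 3) The implications (c)$\Rightarrow$(a)$\Rightarrow$(b) are now clear. Assume that $\alpha=\alpha_\U$ is an action. By Step 1, $\Gamma J=(J_\mu\otimes J)\Gamma$. Since $\U$ commutes with $\M'\otimes1$, for $x\in\M z$ we have
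\[
\Gamma^*(x\otimes1)\Gamma=J\,\Gamma^*(J_\mu xJ_\mu\otimes1)\Gamma J=\mu(x)1 .
\]
Consequently, for $y\in\N$ and $\zeta\in\PP$,
\[
\la\Gamma\zeta|(x\otimes1)\alpha(y)\Gamma\zeta\ra=\la\Gamma\zeta|(x\otimes1)\Gamma y\zeta\ra=\mu(x)\la\zeta|y\zeta\ra .
\]
The right-hand side does not involve $\U$, and the same reasoning applies to the completely positive unitary $\U^\alpha$. By (A1), the cone vectors $\U^*(\Xi\otimes\zeta)$ and $\U^{\alpha*}(\Xi\otimes\zeta)$ define the same functional on $\Q$, so they coincide. Hence $\U^*(z\otimes1)=\U^{\alpha*}(z\otimes1)$ for every $\mu$, and $\U=\U^\alpha$.
\end{proof}

\section{Representations with an invariant vector}
For representations fixing a cyclic vector of the cone, we can say precisely when the analogue of Connes' theorem holds.

\begin{theorem}\label{thm:dich}
For a locally compact quantum group $\GG$ the following are equivalent:
\begin{enumerate}[(a)]
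\item every self-adjoint $x\in\M$ with $\Delta(x)\le x\otimes1$ is a scalar,
\item for every $\N$, each completely positive representation on $\sH$ which fixes a cyclic vector of $\PP$ is the standard implementation of an action.
\end{enumerate}
\end{theorem}

\begin{remark}\noindent
\begin{itemize}
\item By (A3), a representation violating (b) implements no action at all.
\item For (a)$\Rightarrow$(b) we pass from $\sH$ to $\N$ using $\iota$, as in the theory of KMS-symmetric Markov maps \cite{GL}. We then show that a completely positive coaction is multiplicative. For compact quantum groups, a $\mathrm C^*$-algebraic result of this kind is due to De Ro and Hataishi \cite[Proposition 3.7]{DH}.
\item For the converse we adapt the actions on free Araki--Woods factors of \cite{Vae2} and the second quantisation of contractions of \cite{HR}. The input is a contractive corepresentation which is not unitary. Isometric ones are always unitary \cite{BDS}.
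\end{itemize}
\end{remark}

\begin{example}\label{ex:borel}
The totally positive quantum Borel groups \cite{Ip,DSSV,DJM} include the totally positive quantum $ax+b$ group. By \cite[Theorem A]{DJM}, they are locally compact quantum groups with strictly positive affiliated operators $E,K$ such that $\Delta(E)$ is the form sum of $E\otimes1$ and $K\otimes E$. Thus $\Delta(E)\ge E\otimes1$ as forms, without equality. So $x=(1+E)^{-1}$ violates (a).
\end{example}

\begin{corollary}\label{cor:compact}
Let $\GG$ be compact, $\N$ be $\sigma$-finite and $\U$ be a $1$-positive representation on $\sH$. If $\U$ implements an action $\alpha$, then $\U=\U^\alpha$. If $\U$ is completely positive, then it is the standard implementation of an action.
\end{corollary}

\begin{proof}
Let $h$ be the Haar state and $\xi_h$ its GNS vector, which is fixed by $P$. Then $\U[\xi_h,\xi_h]$ is the projection onto the fixed vectors of $\U$. Choose a cyclic $\zeta\in\PP$ and put $\Omega=\U[\xi_h,\xi_h]\zeta\in\PP$. Suppose that $\zeta'\in\PP$ is orthogonal to $\Omega$. By \eqref{eq:coef}, $\tau_{i/4}(a(\zeta',\zeta))$ is positive and annihilated by $h$, so $a(\zeta',\zeta)=0$. The slices $(\omega\otimes\id)(\U^*)$ are dense in a non-degenerate $\mathrm C^*$-algebra, hence $\zeta'\perp\zeta$ and $\zeta'=0$. Thus $\Omega$ has support $1$ and is cyclic.

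The first claim now follows from (A3). Condition (a) of Theorem \ref{thm:dich} holds, because the faithful state $h\otimes h$ vanishes on $x\otimes1-\Delta(x)$. This gives the second claim.
\end{proof}

Both implications of Theorem \ref{thm:dich} use the next observation.

\begin{lemma}\label{lem:an}
Let $\nabla$ be a strictly positive self-adjoint operator on a Hilbert space $\sE$, and $X,\U\in\M\vt\B(\sE)$. Assume that $t\mapsto\Ad(P^{it}\otimes\nabla^{it})(X)$ extends to an entire function with value $\U^*$ at $-i/4$. Then $\U[\xi,\eta]\nabla^{1/4}\subseteq\nabla^{1/4}(\omega_{\xi,\eta}\otimes\id)(X)$ for $\xi,\eta\in\DD$.
\end{lemma}

\begin{proof}
We have $\U^*(P\otimes\nabla)^{1/4}\subseteq(P\otimes\nabla)^{1/4}X$. For $f,f'\in\Dom(\nabla^{1/4})$, apply this to $\eta\otimes f$ and pair with $P^{-1/4}\xi\otimes f'$. The result is $\la f'|\U[\xi,\eta]\nabla^{1/4}f\ra=\la\nabla^{1/4}f'|(\omega_{\xi,\eta}\otimes\id)(X)f\ra$.
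\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dich}, (a)$\Rightarrow$(b)]
Let $\U$ fix a cyclic unit vector $\Omega\in\PP$. Put $\theta=\omega_\Omega$ and let $\iota$ be as in (C3).

(Step 1) For $\xi\in\DD$, the operator $\U[\xi,\xi]$ preserves $\PP$ and maps $\Omega$ to $\|\xi\|^2\Omega$. By (C3) and polarisation we can define $\alpha_{\xi,\eta}=\iota^{-1}\U[\xi,\eta]\iota\colon\N\to\N$. Then $\alpha_{\xi,\eta}(1)=\la\xi|\eta\ra1$, and
\[
(y_{ij})\ge0\quad\Longrightarrow\quad(\alpha_{\xi_i,\xi_j}(y_{ij}))\ge0 .
\]
For $0\le y\le1$ we get $0\le(\alpha_{\xi_i,\xi_j}(y))\le(\la\xi_i|\xi_j\ra1)$. Hence there is a unital linear map $\alpha\colon\N\to\B(\sK)\vt\N$ with $(\omega_{\xi,\eta}\otimes\id)\alpha=\alpha_{\xi,\eta}$. The displayed implication, applied to matrices with repeated rows and columns, shows that $\alpha$ is completely positive.

The functionals $\phi_\zeta=\la\zeta|\iota(\cdot)\ra$, $\zeta\in\sH$, are dense in $\N_*$, and \eqref{eq:coef} gives
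\[
(\id\otimes\phi_\zeta)\alpha(y)=\tau_{i/4}(a(\zeta,\iota(y))).
\]
So $\alpha$ takes values in $\M\vt\N$ and is injective. Taking $\zeta=\Omega$ yields $(\id\otimes\theta)\alpha=\theta(\cdot)1$. For $\tau$-analytic $\omega\in\M_*$ the same formula reads $\iota((\omega\otimes\id)\alpha(y))=(\omega\tau_{i/4}\otimes\id)(\U^*)\iota(y)$, so $\alpha$ is normal. Since $\omega\mapsto\omega\tau_{i/4}$ respects convolution and $(\Delta\otimes\id)(\U^*)=\U^*_{23}\U^*_{13}$, we also obtain $(\Delta\otimes\id)\alpha=(\id\otimes\alpha)\alpha$.

(Step 2) Take $y\in\N$ and put $z=\alpha(y)$. By the Schwarz inequality,
\begin{equation}\label{eq:schwarz}
(\Delta\otimes\id)(z^*z)=(\id\otimes\alpha)(z)^*(\id\otimes\alpha)(z)\le(\id\otimes\alpha)(z^*z).
\end{equation}
Applying $\id\otimes\id\otimes\theta$ gives $\Delta(x)\le x\otimes1$ for $x=(\id\otimes\theta)(z^*z)$. By (a) this is an equality. As $\theta$ is faithful, \eqref{eq:schwarz} is an equality too. The same holds for $z^*$, so $z$ is in the multiplicative domain of $\id\otimes\alpha$. Therefore the slices $(\omega\otimes\id)z$ lie in the multiplicative domain $\N_1$ of $\alpha$, which is a von Neumann subalgebra.

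We have shown that $\alpha(\N)\subseteq\M\vt\N_1$. In particular $\alpha$ restricts to an action on $\N_1$, and (A2) for this action gives $z\in\alpha(\N_1)$. By injectivity $y\in\N_1$. Thus $\N_1=\N$ and $\alpha$ is an action.

Finally, (A3) and Lemma \ref{lem:an} with $X=\U^{\alpha*}$ give $\U^\alpha[\xi,\eta]\iota=\iota\alpha_{\xi,\eta}=\U[\xi,\eta]\iota$. Hence $\U=\U^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dich}, (b)$\Rightarrow$(a)]
Assume that (a) fails. After applying $R$ and adding a constant, we have $x\in\M$ with $x\ge1$, $\Delta(x)\le1\otimes x$ and $\Delta(x)\ne1\otimes x$.

(Step 1) On $\sL=\LL^2(\RR)\otimes\sK$ consider the operator $\tilde x=(s\mapsto\tau_s(x))$ and the representation $V=\mathrm W_{13}$. Let $\lambda_t$ be the translation $f\mapsto f(\cdot-t)$. Then $\lambda_t\otimes P^{it}$ commutes with $\tilde x$, and $P^{it}\otimes\lambda_t\otimes P^{it}$ commutes with $V$. Define a strictly positive self-adjoint operator $C$ on $\sL$ and an element $T_1\in\M\vt\B(\sL)$ by
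\[
C^{it}=(\lambda_t\otimes P^{it})\tilde x^{2it},\qquad T_1=(1\otimes\tilde x^{-1/2})V^*(1\otimes\tilde x^{1/2}).
\]
We have $V^*(1\otimes\tilde x)V\le1\otimes\tilde x$, without equality. So $T_1$ is a non-unitary contraction. The function
\[
\Ad(P^{it}\otimes C^{it})(T_1)=(1\otimes\tilde x^{2it-1/2})V^*(1\otimes\tilde x^{1/2-2it})
\]
is entire, with value $V^*$ at $-i/4$.

Let $\sE=\sL\oplus\overline{\sL}$, let $J_0$ be the anti-unitary exchanging the summands, and let $\top\colon\B(\sL)\to\B(\overline\sL)$ be the transposition. Put
\[
\nabla_0=C\oplus\overline C^{\,-1},\qquad\U_0=V\oplus(R\otimes\top)(V),\qquad T=T_1\oplus(R\otimes\top)(T_1).
\]
Then $J_0\nabla_0J_0=\nabla_0^{-1}$, the representation $\U_0$ satisfies (2) for $J_0$, and $T$ is a non-unitary contraction. The map $R\otimes\top$ intertwines $\tau_t\otimes\Ad(C^{it})$ with $\tau_t\otimes\Ad(\overline C^{\,-it})$. Hence
\begin{equation}\label{eq:cont}
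t\mapsto\Ad(P^{it}\otimes\nabla_0^{it})(T)\quad\text{is entire, with value $\U_0^*$ at $-i/4$.}
\end{equation}
Write $S_0=J_0\nabla_0^{1/2}$ and $T_{\xi,\eta}=(\omega_{\xi,\eta}\otimes\id)(T)$. For $f\in\Dom(S_0)$ and $\xi,\eta\in\DD$, Lemmas \ref{lem:an} and \ref{lem:real} give $J_0\nabla_0^{1/4}T_{\xi,\eta}f=\U_0[\eta,\xi]\nabla_0^{1/4}S_0f=\nabla_0^{1/4}T_{\eta,\xi}S_0f$. In other words,
\begin{equation}\label{eq:S0}
T_{\xi,\eta}f\in\Dom(S_0),\qquad S_0T_{\xi,\eta}f=T_{\eta,\xi}S_0f .
\end{equation}

(Step 2) Let $\sH$ be the full Fock space of $\sE$, with vacuum $\Omega$ and creation operators $\ell(f)$. Let $\mathcal A$ be the unital $*$-algebra generated by $\ell(f)+\ell(S_0f)^*$, $f\in\Dom(S_0)$, and put $\N=\mathcal A''$. By \cite{Shl}, $\Omega$ is cyclic and separating, with modular operator $\nabla=\bigoplus_r\nabla_0^{\otimes r}$. We use the standard form given by $\Omega$. The algebra $\mathcal A$ is spanned by $1$ and the Wick words
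\[
w(f_1,\dots,f_r)=\sum_{p=0}^r\ell(f_1)\cdots\ell(f_p)\ell(S_0f_{p+1})^*\cdots\ell(S_0f_r)^*,\qquad f_i\in\Dom(S_0).
\]
Number the legs of $\sK\otimes\sE^{\otimes r}$ from $0$ to $r$. Then $\U=\bigoplus_{r\ge0}(\U_0)_{0r}\cdots(\U_0)_{01}$ is a representation on $\sH$ which fixes $\Omega$.

This representation implements no action on $\N$. Otherwise, by (A3), $\U_0$ would commute with $P^{it}\otimes\nabla_0^{it}$. The function in \eqref{eq:cont} would then be constant, and $T=\U_0^*$ would be unitary.

(Step 3) It remains to show that $\U$ is completely positive. Define $L(f)\in\M\vt\B(\sH)$ by $L(f)(\xi\otimes F)=T(\xi\otimes f)\otimes F$. Since $\|T\|\le1$, the row $(L(e_i))_i$ is a contraction for an orthonormal basis $(e_i)$ of $\sE$. By the isometric dilation theorem for row contractions \cite{Pop,MS}, there is a unital completely positive map $\Phi$ on the $\mathrm C^*$-algebra generated by $\ell(\sE)$, which sends each word $\ell(f_1)\cdots\ell(f_p)\ell(g_1)^*\cdots\ell(g_s)^*$ to the same word in $L$.

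We claim that $\Phi(\mathcal A)\subseteq\M\vt\N$. For $\xi,\eta\in\DD$, the slice of $\Phi(w(f))$ by $\omega_{\xi,\eta}\otimes\id$ is $w(T_{\xi,\eta}f)\in\N$, by \eqref{eq:S0}. So $\Phi(w(f))\in\M\vt\N$. Expanding the Wick words gives
\[
\Phi(w(f_1,\dots,f_r))=\Phi(w(f_1))\Phi(w(f_2,\dots,f_r))-L(S_0f_1)^*L(f_2)\Phi(w(f_3,\dots,f_r)).
\]
As $L(g)^*L(f)\in\M\otimes1$, the claim follows by induction.

For $y=w(f_1,\dots,f_r)$ we have $\Phi(y)(\eta\otimes\Omega)=T_{01}\cdots T_{0r}(\eta\otimes y\Omega)$. By \eqref{eq:cont}, Lemma \ref{lem:an} applies to $X=T_{01}\cdots T_{0r}$ and the $r$-th summand of $\U$. Therefore
\[
\U[\xi,\eta]\iota(y)=\iota((\omega_{\xi,\eta}\otimes\id)\Phi(y))\qquad(y\in\mathcal A).
\]
If $(y_{ij})\in M_n(\mathcal A)$ is positive, then so is $((\omega_{\xi_i,\xi_j}\otimes\id)\Phi(y_{ij}))$. By (C3) and Kaplansky's theorem, such matrices $(\iota(y_{ij}))$ are dense in $\PP_n$. Thus $\U$ is completely positive, and (b) fails.
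\end{proof}

\section{Matrices of bounded size}
In the theorem of Haagerup and in Corollary \ref{cor:compact}, $1$-positivity identifies the standard implementation. In general no bound on the size of the matrices is possible.

\begin{theorem}\label{thm:size}
Fix $n\ge1$ and let $\GG$ be the Drinfeld double of $O_D^+$. If $D$ is large enough, there are a trace-preserving action $\alpha\colon\GG\curvearrowright\LL^\infty(O_D^+)$ and an $n$-positive representation $\U\ne\U^\alpha$ which satisfies $(1)$ and $(2)$.
\end{theorem}

We twist $\U^\alpha$ by a reflection in $O(D)\subseteq O_D^+$. This reflection has positive trace in every irreducible representation of $O_D^+$, and we show that tensors of rank at most $n$ see little more than that trace. The estimates rest on Vergnioux's property of rapid decay \cite{Ver} and on an inequality of Brannan and Collins \cite{BC}, who used it to construct $d$-positive maps on matrix algebras.

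\subsection*{The construction}
Let $\A=\LL^\infty(O_D^+)$, with comultiplication $\Delta_\A$ and Haar trace $h$. By \cite{Ban}, the irreducible representations $u^k$, $k\ge0$, act on the ranges $H_k\subseteq(\CC^D)^{\otimes k}$ of the Jones--Wenzl projections and have the fusion rules of $SU(2)$. Complex conjugation followed by reversal of the legs preserves $H_k$. We use an orthonormal basis of $H_k$ fixed by this map, so that all entries $u^k_{ij}$ are self-adjoint. Let $\A_k$ be their span and $\Pol=\bigoplus_k\A_k$.

Put $\widehat\A=\prod_k\B(H_k)$ and $u=(u^k)_k\in\widehat\A\vt\A$. Then $(\id\otimes\Delta_\A)u=u_{12}u_{13}$, and the dual comultiplication is given by $(\widehat\Delta\otimes\id)u=u_{23}u_{13}$. The Drinfeld double $\GG$ has
\[
\M=\widehat\A\vt\A,\qquad\Delta(x)=u_{32}^*\,\bigl((\widehat\Delta\otimes\Delta_\A)x\bigr)_{1324}\,u_{32}.
\]
It is a locally compact quantum group with trivial scaling group \cite{PW,BV}, so $P=1$.

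Let $g_1=\operatorname{diag}(-1,1,\dots,1)$ and let $g_k$ be the restriction of $g_1^{\otimes k}$ to $H_k$. Then $g=(g_k)_k$ is the image of $u$ under a $*$-character of $\Pol$. So each $g_k$ is a real symmetric orthogonal matrix, and $\widehat\Delta(g)=g\otimes g$. For $v\in\{1,g\}$ and $y\in\A$ put
\[
\phi_v(y)=u(v\otimes y)u^*,\qquad\gamma_v(y)=(\id\otimes\Delta_\A)\phi_v(y)=u_{12}u_{13}(v\otimes\Delta_\A(y))u_{13}^*u_{12}^*.
\]
We have $(\widehat\Delta\otimes\id)\phi_v=(\id\otimes\phi_v)\phi_v$ and $(\id\otimes\phi_v)\Delta_\A(y)=u_{21}^*\gamma_v(y)_{213}u_{21}$. Together these give $(\Delta\otimes\id)\gamma_v=(\id\otimes\gamma_v)\gamma_v$. In particular $\alpha=\gamma_1$ is an action of $\GG$ on $\N=\A$. It preserves $h$, because $h$ is a trace and the transpose of $u^k$ is unitary.

The self-adjoint unitary $w=\gamma_g(1)\ne1$ satisfies $\gamma_g(y)=w\alpha(y)=\alpha(y)w$. Hence $(\Delta\otimes\id)w=w_{23}(\id\otimes\alpha)(w)$. It follows that $\U=\U^\alpha w$ is a representation which implements $\alpha$ and differs from $\U^\alpha$. By (A3), $\U^*(\xi\otimes y\Omega)=\gamma_g(y)(\xi\otimes\Omega)$ for the trace vector $\Omega$.

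\subsection*{Invariant tensors}
Write $D=q+q^{-1}$ with $0<q<1$, and put
\[
d_k=\dim H_k,\qquad t_k=\Tr(g_k)/d_k,\qquad\kappa=48q^{1/2}.
\]
From now on $D$ is so large that $\kappa<1$ and the estimates quoted below hold. We have $q^{-k}\le d_k\le2q^{-k}$. The fusion rules give $\Tr(g_{k+1})=(D-2)\Tr(g_k)-\Tr(g_{k-1})$, so $\Tr(g_{k+1})\ge(D-3)\Tr(g_k)>0$ by induction. As $d_{k+1}\le Dd_k$,
\begin{equation}\label{eq:t}
t_{k+1}\ge t_k/2>0 .
\end{equation}
Rapid decay \cite{Ver}, with the constant estimated in \cite[Lemma 3.1]{Bra}, states that
\begin{equation}\label{eq:RD}
\|a\|\le2(l+1)\|a\|_2\qquad(a\in\A_l).
\end{equation}

Let $\Fix(k_1,\dots,k_r)$ be the space of invariant vectors in $H_{k_1}\otimes\dots\otimes H_{k_r}$. If $T$ runs over an orthonormal basis of it, then
\begin{equation}\label{eq:haar}
h(u^{k_1}_{i_1j_1}\cdots u^{k_r}_{i_rj_r})=\sum_TT_{i_1\dots i_r}\overline{T_{j_1\dots j_r}} .
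\end{equation}
We use the following properties.
\begin{enumerate}
\item[(F1)] Cyclic rotation of the legs preserves invariance, since $h$ is a trace. By Schur's lemma, a unit invariant tensor, read as a map from one leg $H_p$ to the other legs, is $d_p^{-1/2}$ times an isometry.
\item[(F2)] For tuples $X,Y$, an orthonormal basis of $\Fix(X,Y)$ is formed by the vectors $d_p^{1/2}T'*T''$. Here $p\ge0$, the tensors $T'$ and $T''$ run over orthonormal bases of $\Fix(X,p)$ and $\Fix(p,Y)$, and $*$ is the contraction over $H_p$. This follows from (F1) and semisimplicity.
\item[(F3)] For a unit tensor $T\in\Fix(k,l,m)$ and unit vectors $\eta_1,\eta_2,\eta_3$ we have
\[
|\la T|\eta_1\otimes\eta_2\otimes\eta_3\ra|\le2q^{(k+l+m)/4}.
\]
This is \cite[Proposition 3.1]{BC}, combined with $d_m\ge q^{-m}$.
\end{enumerate}
In particular, $\Fix(k,l,k,m)$ has an orthonormal basis consisting of at most $l+1$ vectors
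\begin{equation}\label{eq:tree}
T^p=d_p^{1/2}T'*T'',\qquad T'\in\Fix(k,l,p),\quad T''\in\Fix(p,k,m),\quad\|T'\|=\|T''\|=1 .
\end{equation}
For $T\in\Fix(k,l,k,m)$ define the $d_l\times d_m$ matrix $\Theta_k(T)_{\nu\pi}=\sum_{r,s}(g_k)_{rs}T_{r\nu s\pi}$. Using the operator norm, put
\[
\beta_k(l,m)=d_k^{-1/2}q^{-(l+m)/4}\sup\{\|\Theta_k(T)\|\mid T\in\Fix(k,l,k,m),\ \|T\|\le1\}.
\]
Rotation by two places shows that $\beta_k(l,m)=\beta_k(m,l)$. Directly from the definition, $\beta_k(0,0)=t_k$ and $\beta_0(l,m)\le1$. Since $t_k\to0$, we need a bound on $\beta_k(l,m)$ which contains the factor $t_k$. We start with $k=1$.

\begin{lemma}\label{lem:one}
$\beta_1(l,m)\le3q^{1/2}$ for $l\ge1$.
\end{lemma}

\begin{proof}
It suffices to show that $\|\Theta_1(T)\|\le3q^{(l+m)/4}$ for unit $T$. By (F1),
\[
\|\Theta_1(T^p)\|\le d_p^{1/2}(d_ld_m)^{-1/2}.
\]
Only $m=l$ and $m=l\pm2$ occur. If $m=l\pm2$, the only basis vector has $p=(l+m)/2$, and the estimate follows.

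If $m=l$, the basis is $T^{l-1},T^{l+1}$, and $\|\Theta_1(T^{l-1})\|\le d_{l-1}^{1/2}/d_l\le q^{l/2}$. To treat $T^{l+1}$, consider the tensor $Z_{r\nu s\pi}=\la e_r\otimes e_\nu|e_\pi\otimes e_s\ra$, with the inner product of $H_1^{\otimes(l+1)}$. It is the matrix of a contractive intertwiner $H_l\otimes H_1\to H_1\otimes H_l$, which is isometric on $H_{l+1}$. Read in the same way, $d_p^{1/2}T^p$ is a partial isometry between the two copies of $H_p$. So
\[
Z=\lambda_+d_{l+1}^{1/2}T^{l+1}+\lambda_-d_{l-1}^{1/2}T^{l-1},\qquad|\lambda_+|=1,\quad|\lambda_-|\le1 .
\]
The matrix $\Theta_1(Z)$ is the compression to $H_l$ of the unitary $v_1\otimes\dots\otimes v_l\mapsto v_2\otimes\dots\otimes v_l\otimes g_1v_1$. Hence $\|\Theta_1(T^{l+1})\|\le d_{l+1}^{-1/2}(1+d_{l-1}/d_l)\le2q^{l/2}$.
\end{proof}

\begin{lemma}\label{lem:beta}
$\beta_k(l,m)\le t_k\,\kappa^{\min(k,(l+m)/2)}$ for all $k,l,m\ge0$.
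\end{lemma}

\begin{proof}
We argue by induction on $k$. The cases $k=0$ and $l=m=0$ are known, so by symmetry let $k,l\ge1$. Take a unit tensor $T\in\Fix(k,l,k,m)$.

Let $(V_{r'r,i})$ be the matrix of the inclusion $H_k\subseteq H_{k-1}\otimes H_1$. Taking adjoints in the intertwining relation shows that its complex conjugate, with $r'$ and $r$ exchanged, is an isometric intertwiner $H_k\to H_1\otimes H_{k-1}$. Together with one rotation, this shows that
\[
\widetilde T_{r\nu s\,s'\pi r'}=\sum_{i,j}V_{r'r,i}\overline{V_{s's,j}}\,T_{i\nu j\pi}
\]
is a unit tensor in $\Fix(1,l,1,k-1,m,k-1)$. Since $V^*(g_{k-1}\otimes g_1)V=g_k$, we recover $\Theta_k(T)$ by contracting the legs $r,s$ of $\widetilde T$ with $g_1$ and the legs $r',s'$ with $g_{k-1}$.

By (F2), $\widetilde T=\sum d_p^{1/2}T'*T''$. Here $T'$ runs over orthonormal bases of $\Fix(1,l,1,p)$ for $p\in\{l-2,l,l+2\}$, and $T''\in\Fix(p,k-1,m,k-1)$ depends on $T'$ and has norm at most $1$. There are at most four terms. After rotating $T''$ we obtain $\Theta_k(T)=\sum d_p^{1/2}\Theta_1(T')\Theta_{k-1}(T'')^t$. Now $d_pq^p\le2$ and $d_1d_{k-1}\le2d_k$, so Lemma \ref{lem:one} gives
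\[
\beta_k(l,m)\le8\max_{|p-l|\le2}\beta_1(l,p)\beta_{k-1}(p,m)\le\frac\kappa2\max_{|p-l|\le2}\beta_{k-1}(p,m).
\]
The induction hypothesis and \eqref{eq:t} complete the proof.
\end{proof}

\subsection*{Matrix coefficients}
For $a,b\in\Pol$, let $c_k(a,b)$ be the component of $(\id\otimes h)((1\otimes b)\gamma_g(a))\in\M$ in the central summand $\B(H_k)\otimes\A$. Below, $\|\cdot\|_1$ is the norm of $\LL^1(\A,h)$.

\begin{proposition}\label{prop:coef}
There are numbers $\varepsilon_D$, tending to $0$ as $D\to\infty$, such that
\[
\|c_k(a,b)-t_kh(a)h(b)1\|\le\varepsilon_D\,t_k\|a\|_1\|b\|_1\qquad(k\ge0,\ a,b\in\Pol).
\]
\end{proposition}

\begin{proof}
First take $a=\sum a_{\rho\nu}u^l_{\rho\nu}$ and $b=\sum b_{\sigma\pi}u^m_{\sigma\pi}$ with $\|a\|_2=\|b\|_2=1$. Their coefficient matrices $\mathbf a,\mathbf b$ have Hilbert--Schmidt norms $d_l^{1/2}$ and $d_m^{1/2}$. The $(i,j)$ entry of $u^{k*}c_k(a,b)u^k$ is
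\[
\sum a_{\rho\nu}b_{\sigma\pi}(g_k)_{rs}\,h(u^k_{ir}u^l_{\mu\nu}u^k_{js}u^m_{\sigma\pi})\,u^l_{\rho\mu}.
\]
By \eqref{eq:haar}, $u^{k*}c_k(a,b)u^k$ is a sum of at most $l+1$ matrices $X$, one for each tensor $T=T^p$ in \eqref{eq:tree}, with
\[
X_{ij}=\sum_{\rho,\mu,\sigma}e_{\rho\sigma}T_{i\mu j\sigma}u^l_{\rho\mu},\qquad e=\mathbf a\,\overline{\Theta_k(T)}\,\mathbf b^t .
\]
The trace norm of $e$ satisfies
\begin{equation}\label{eq:e}
\|e\|_{S_1}\le(d_ld_md_k)^{1/2}q^{(l+m)/4}\beta_k(l,m).
\end{equation}
We estimate $X$ in two ways.

Suppose that $k\ge(l+m)/2$. Consider the scalar matrices $T'_\rho=(T'_{i\rho\lambda})_{i,\lambda}$ and $T''_\sigma=(T''_{\lambda j\sigma})_{\lambda,j}$. Invariance of $T'$ can be written as $\sum_\mu T'_\mu\otimes u^l_{\rho\mu}=u^{k*}(T'_\rho\otimes1)u^p$. Hence
\[
X=d_p^{1/2}\sum_{\rho,\sigma}e_{\rho\sigma}\,u^{k*}(T'_\rho\otimes1)u^p(T''_\sigma\otimes1).
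\]
Split $e$ into rank one matrices by the singular value decomposition, and apply (F3) to $T'$ and $T''$. With \eqref{eq:e} and Lemma \ref{lem:beta} we get
\[
\|X\|\le4d_p^{1/2}q^{(2k+l+m+2p)/4}\|e\|_{S_1}\le16\beta_k(l,m)\le16t_k\kappa^{(l+m)/2}.
\]

Suppose that $k\le(l+m)/2$. Schur orthogonality and (F1) give $\sum_{i,j}\|X_{ij}\|_2^2=(d_ld_m)^{-1}\|e\|_{HS}^2$. Lemma \ref{lem:beta} gives $d_k^{1/2}\beta_k(l,m)\le\sqrt2\cdot48^kt_k$. By \eqref{eq:RD} and \eqref{eq:e},
\[
\|X\|\le\Bigl(\sum_{i,j}\|X_{ij}\|^2\Bigr)^{1/2}\le2(l+1)d_k^{1/2}q^{(l+m)/4}\beta_k(l,m)\le3(l+1)t_k\kappa^{(l+m)/2}.
\]
In both cases $\|c_k(a,b)\|\le16(l+1)^2t_k\kappa^{(l+m)/2}$.

A general $a\in\Pol$ has components $a_l\in\A_l$. From $\|a_l\|_2^2=h(a_l^*a)$ and \eqref{eq:RD} we get $\|a_l\|_2\le2(l+1)\|a\|_1$, and similarly for $b$. Also $c_k(a_0,b_0)=t_kh(a)h(b)1$. So we may take
\[
\varepsilon_D=64\sum_{(l,m)\ne(0,0)}(l+1)^3(m+1)\kappa^{(l+m)/2},
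\]
which tends to $0$ together with $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}]
Take $D$ with $n^2\varepsilon_D\le1$. By Lemma \ref{lem:real}, it remains only to show that $\U$ is $n$-positive. By (C2) and Kaplansky's theorem, the self-dual cone $\PP_n$ is generated by the matrices $(x_ix_j^*\Omega)$ with $x_i\in\Pol$. Let $\sK_k\subseteq\sK$ be the range of the unit of $\B(H_k)\otimes\A$. We therefore need to prove that
\begin{equation}\label{eq:goal}
\sum_{i,j=1}^n\la\xi_i|c_k(x_ix_j^*,y_jy_i^*)\xi_j\ra\ge0\qquad(\xi_i\in\sK_k,\ x_i,y_i\in\Pol).
\end{equation}
Give $\sK_k\odot\Pol\odot\Pol$ the inner product coming from $h$, and define a sesquilinear form on it by
\[
F(\xi\otimes x\otimes y,\xi'\otimes x'\otimes y')=\la\xi|c_k(x^*x',y'y^*)\xi'\ra .
\]
The sum in \eqref{eq:goal} is $F(Z,Z)$, where $Z=\sum_i\xi_i\otimes x_i^*\otimes y_i$. Proposition \ref{prop:coef} and the Cauchy--Schwarz inequality give
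\[
|F(Y,Y')-t_k\la Y|Y'\ra|\le\varepsilon_Dt_k\|Y\|\|Y'\|
\]
for elementary tensors $Y,Y'$. Choose orthonormal bases in the span of the $x_i^*$ and in the span of the $y_i$. This writes $Z$ as a sum of at most $n^2$ mutually orthogonal elementary tensors $Y_s$. Consequently
\[
F(Z,Z)\ge t_k\|Z\|^2-\varepsilon_Dt_k\Bigl(\sum_s\|Y_s\|\Bigr)^2\ge(1-n^2\varepsilon_D)t_k\|Z\|^2\ge0.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:open}
We do not know whether condition (a) of Theorem \ref{thm:dich} forces every completely positive representation to be a standard implementation when no fixed vector is assumed. We also do not know whether, for discrete $\GG$, every $1$-positive representation which implements an action is standard.
\end{remark}

\end{document}
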